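\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[1]{\langle #1,\lambda\rangle}

\title{Tomaszewski's Inequality Lies on the Border of Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=\sum_{i=1}^n a_ix_i$, where $a_1\ge\dots\ge a_n>0$, $\sum_i a_i^2=1$, and the $x_i$ are independent random signs. Keller and Klein proved Tomaszewski's conjecture, $\Pr[|X|\le1]\ge1/2$, by treating separately several regions defined by linear conditions on the largest weights. We show that just above $1/2$, statements of this form are undecidable: for $p=9/16$, and for every $p=1/2+2^{-k}$ with $k\ge4$, no algorithm decides whether $\Pr[|X|\le1]\ge p$ holds throughout a given region.

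The proof encodes a Diophantine equation in the extreme tail of a real Rademacher sum, and rules out false solutions using local concentration and a congruence forced by the variance.
\end{abstract}

\section{Introduction}

\subsection{Background}

A \emph{Rademacher sum} is a random variable $X=\sum_{i=1}^n a_ix_i$ with real weights $a_i$ and independent uniform signs $x_i$. It is \emph{normalized} if $a_1\ge\dots\ge a_n>0$ and $\sum a_i^2=1$. In 1986, Guy~\cite{Guy} published Tomaszewski's question of whether every normalized sum satisfies
\begin{equation}\label{eq:tom}
\Pr[|X|\le1]\ge1/2.
\end{equation}
After a series of partial results (e.g.,~\cite{HK,BNR,BH}), Keller and Klein~\cite{KK} proved~\eqref{eq:tom}, and asked for the whole function $F(x)=\sup_X\Pr[X>x]$. Building on work of Dvo\v{r}\'ak and Klein~\cite{DK}, Hollom and Portier~\cite{HP} determined $F$ for negative $x$, proving the Hitczenko--Kwapie\'n conjecture. Pinelis~\cite{Pin} had shown earlier that equal weights are not always extremal.

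The proofs in~\cite{KK,DK,HP} share a format. The normalized sums are divided into regions by conditions on the few largest weights, and the inequality is proved in each region. Two of the seven regions in~\cite{KK}, for instance, are
\[
a_1+a_2\ge1\qquad\text{and}\qquad 0.31\le a_1\le0.5,\quad a_1+a_2+a_3\le1.
\]
Some regions yield to a computer, while others need an argument of their own. One would like a general method.

For a polyhedron $\Pi\subset\R^m$, given by finitely many linear inequalities with rational coefficients, let $T(\Pi,p)$ be the statement
\[
\text{every normalized sum with $n\ge m$ and $(a_1,\dots,a_m)\in\Pi$ satisfies }\Pr[|X|\le1]\ge p.
\]

\begin{question}\label{q}
Is there an algorithm that decides $T(\Pi,p)$?
\end{question}

There are several reasons to expect one.
\begin{itemize}
\item \emph{Small $p$.} By~\eqref{eq:tom}, the answer for $p\le1/2$ is always `true'.
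\item \emph{Bounded length.} For each fixed $n$, the statement is decidable by Tarski's theorem~\cite{Tar}.
\item \emph{Approximation.} De, Diakonikolas and Servedio~\cite{DDS} showed that $\inf_X\Pr[|X|\le1]$ is determined to within $\eta$ by sums of $\mathrm{poly}(1/\eta)$ terms, and turned this into an algorithm.
\end{itemize}

On the other hand, undecidability is known for some richer families of inequalities. Examples are inequalities between homomorphism counts (Ioannidis and Ramakrishnan~\cite{IR}), between homomorphism densities (Hatami and Norin~\cite{HN}; see also~\cite{BRW}), and between symmetric functions in arbitrarily many variables (Debus and Schabert~\cite{DS}). In those settings the input can express a polynomial. In Question~\ref{q} the input is linear, and the conclusion concerns one probability of one real random variable.

\subsection{Our results}

We answer Question~\ref{q} in the negative, for values of $p$ arbitrarily close to $1/2$.

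\begin{theorem}\label{thm:main}
For every integer $k\ge4$ there is an $m$ such that no algorithm, given a rational polyhedron $\Pi\subset\R^m$, decides whether $T(\Pi,\frac12+2^{-k})$ holds. This remains so when $\Pi$ is required to be a line segment.
\end{theorem}

Thus Tomaszewski's constant $1/2$ is the infimum of the levels $p$ at which the problem is undecidable. The theorem rules out both a reduction to a finite check and a complete proof system.

\begin{corollary}\label{cor}
Let $p=9/16$, and let $m$ be given by Theorem~\ref{thm:main} for $k=4$.
\begin{enumerate}
\item[(a)] No computable function of $\Pi\subset\R^m$ bounds the length of the shortest counterexample to $T(\Pi,p)$.
\item[(b)] If ZFC is consistent, then for some $\Pi\subset\R^m$ the statement $T(\Pi,p)$ is true but not provable in ZFC.
\end{enumerate}
\end{corollary}

On the way we prove undecidability for local inequalities, which compare the masses of short segments under a bound on the weights (Proposition~\ref{prop:core}).

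Our results concern the problem with side conditions. We do not determine $F$, and we do not show that the problem without side conditions is undecidable; see Section~\ref{sec:open}.

\subsection{Our tools}

\paragraph{Polynomials in the extreme tail.} Suppose that $n_j$ weights equal $\lambda_j$, for suitably independent numbers $\lambda_j$. The atoms near the maximum of the sum then have masses proportional to $\prod_j\binom{n_j}{\sigma_j}$. So a linear combination of local probabilities can evaluate any polynomial in the $n_j$. Reading a Diophantine polynomial off such counts follows the idea of~\cite{IR}. The main difficulty is that the inequality must also hold for all the sums that do not have the intended form.

\paragraph{An exchange argument.} We assign rewards to some atoms and penalties to others. If the maximum of the sum is much too large, then exchanging a bounded number of signs maps rewarded outcomes to penalized ones with bounded congestion.

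\paragraph{A congruence forced by the variance.} If the maximum is slightly too small, the test evaluates a finite difference of the intended polynomial, which can be positive. We exclude this by a congruence between the maximum and the variance. To obtain a congruence from real weights, we show that their \emph{total} distance from the integers is small. This uses one-sided windows and the segment comparison theorem of~\cite{KK}.

\paragraph{Elimination in reverse.} Conditioning on the largest terms turns~\eqref{eq:tom} into an inequality for a sum of tail probabilities~\cite[Lemma~2.1]{KK}. We choose the largest weights so that this inequality is one prescribed in advance.

\paragraph{Organization of the paper.} Section~\ref{sec:prelim} collects known results and states the local form of the theorem. Sections~\ref{sec:enc} and~\ref{sec:sound} prove this local form. Section~\ref{sec:elim} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor}, and Section~\ref{sec:open} lists open problems.

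\section{Preliminaries and Structure of the Proof}\label{sec:prelim}

\subsection{Notation}

We let $\N=\{0,1,2,\dots\}$. For an integer vector $v$ we write $|v|=\sum_j|v_j|$, and $\mathbf e_j$ is the $j$th unit vector. The letter $W$ denotes a Rademacher sum $\sum w_ix_i$ with positive weights, not necessarily normalized, and $V$ denotes its variance. For a set $S$ of indices, $w(S)=\sum_{i\in S}w_i$.

\subsection{Known results and a basic lemma}

\begin{theorem}[Davis--Putnam--Robinson--Matiyasevich~\cite{Mat}]\label{thm:dprm}
For every recursively enumerable set $E$ of positive integers there is an integer polynomial $U(u,n_1,\dots,n_s)$ such that a positive integer $u$ lies in $E$ if and only if $U(u,\cdot)$ has a zero in $\N^s$.
\end{theorem}

We use Hoeffding's inequality $\Pr[W\ge y]\le e^{-y^2/(2V)}$ for $y\ge0$. We also use L\'evy's inequality: some partial sum of $W$ reaches $y>0$ with probability at most $2\Pr[W\ge y]$. Finally, we need the following special case of the segment comparison theorem~\cite[Theorem~1.3]{KK}. If all weights of $W$ are at most $\Lambda$, then
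\begin{equation}\label{eq:seg}
\Pr[y<W<y+2\Lambda]\le\Pr[|W|<2\Lambda]\qquad\text{for all }y\ge2\Lambda.
\end{equation}

\begin{lemma}\label{lem:ball}
Let $\Lambda\ge1$ and $V\ge25$. A Rademacher sum $W'$ with weights at most $\Lambda$ and variance at most $V$ satisfies $\Pr[|W'|\le2\Lambda]\ge1/V$.
\end{lemma}

\begin{proof}
The segments $(i\Lambda,(i+2)\Lambda)$ with $2\le i\le\sqrt V$ cover $(2\Lambda,\sqrt V]$. By~\eqref{eq:tom}, \eqref{eq:seg} and symmetry, $\frac12\le\Pr[|W'|\le\sqrt V]\le(1+2\sqrt V)\Pr[|W'|\le2\Lambda]$.
\end{proof}

\subsection{Structure of the proof}

A \emph{test} consists of pairs $(\theta_j,\beta_j)\in\{-1,0,1\}\times\mathbb Q$, $1\le j\le r_0$, and an integer $0\le c\le r_0$. Its value on $W$ at height $t$ is
\[
\Psi=\sum_{j=1}^{r_0}\Pr[W>\theta_jt+\beta_j]-c.
\]

\begin{proposition}\label{prop:core}
There are an undecidable set $E$ of positive even integers, a test, and positive rationals $\Lambda,\rho,\kappa,C_0$ with $\rho>1/\Lambda$, such that the following holds. Let $u$ be a positive even integer, and evaluate the test on each $W$ at height $t=\rho(V+\kappa u)$.
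\begin{enumerate}
\item[(a)] If $u\in E$, there are sums $W$ with largest weight $\Lambda$ and arbitrarily large variance such that $\Psi>0$ and $\max|W|\le t+1$.
\item[(b)] If $u\notin E$, every $W$ with weights at most $\Lambda$ and $V\ge C_0u$ satisfies $\Psi\le-\Pr[W\ge t+2]$.
\end{enumerate}
\end{proposition}

Part~(a) is a direct construction. Part~(b) has four steps. We show that all weights are close to integers, that outcomes with many minus signs are outweighed by penalties, that the total rounding error is small, and that the sum therefore has the intended form.

In Section~\ref{sec:elim}, the side condition supplies the bound on the weights, and the normalization supplies the relation between $t$ and $V$. The margin in~(b) absorbs the error terms.

\section{Encoding a Diophantine Equation in the Extreme Tail}\label{sec:enc}

\subsection{The legal weights}

Fix an undecidable, recursively enumerable set $E$ of positive even integers, and a polynomial $U$ as in Theorem~\ref{thm:dprm}. Put
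\[
d=2\deg U,\qquad K=(d+1)^{s+2},\qquad D=K+1,\qquad B=20D+1.
\]
By Dirichlet's theorem, fix a prime $\Lambda>B^{s+3}$ with $\Lambda\equiv1\pmod B$. The \emph{legal weights} are
\[
\lambda_0=\Lambda,\qquad\lambda_j=\Lambda-B^j\quad(1\le j\le s+1).
\]
All of them are $1$ modulo $B$. Let $\cS=\{\ip\sigma:\sigma\in\N^{s+2}\}$.

\begin{lemma}\label{lem:arith}
Let $v\in\Z^{s+2}$ with $|v|<B$, let $\sigma\in\N^{s+2}$, and let $0\le\ell<B$ be an integer.
\begin{enumerate}
\item[(i)] If $\ip v=0$, then $v=0$.
\item[(ii)] If $0\le\ip v\le\Lambda$, then $\ip v\equiv0$ or $1\pmod B$.
\item[(iii)] If $\ip\sigma\le\ell\Lambda+1$, then $|\sigma|\le\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ip v=\Lambda\sum_jv_j-\sum_{j\ge1}v_jB^j$, and the last sum has absolute value less than $B^{s+2}<\Lambda$. In~(i) this forces $\sum_jv_j=0$. The first nonzero $v_j$ with $j\ge1$ would then be divisible by $B$, so $v=0$. In~(ii) it forces $\sum_jv_j\in\{0,1\}$. For~(iii), note that $(\ell+1)\lambda_{s+1}\ge\ell\Lambda+\Lambda-B^{s+2}>\ell\Lambda+1$.
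\end{proof}

The next lemma says that an integer outside $\cS$ can be kept outside $\cS$ while many weights are added to it.

\begin{lemma}\label{lem:expose}
Let $y\le D\Lambda$, $1\le b<\Lambda$ and $1\le r\le D$ be integers. Suppose that $y+jb\in\cS$ for all $r\le j\le4D$. Then $b=\lambda_i$ for some $i\ge1$. If also $y+r\Lambda\in\cS$, then $y\in\cS$.
\end{lemma}

\begin{proof}
Write $y+jb=\ip{\sigma^j}$. By Lemma~\ref{lem:arith}(iii), $|\sigma^j|\le D+j\le5D$. By Lemma~\ref{lem:arith}(i), the second differences of the sequence $\sigma^j$ vanish, so $\sigma^j=\sigma^r+(j-r)v$ for an integer vector $v$. Since $\sigma^{4D}\ge0$ and $4D-r>2D\ge|\sigma^r|$, we have $v\ge0$. As $\ip v=b<\Lambda$, it follows that $v=\mathbf e_i$ with $i\ge1$.

Now let $y+r\Lambda=\ip\sigma$. Then $|\sigma|\le2D$, and Lemma~\ref{lem:arith}(i) gives $\sigma+r\mathbf e_i=\sigma^r+r\mathbf e_0$. Hence $\sigma_0\ge r$, and $y=\ip{\sigma-r\mathbf e_0}\in\cS$.
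\end{proof}

\paragraph{The balance equation.} Put
\[
Q=(B+1)\Lambda-B,\qquad\rho=\frac{B+1}Q,\qquad\kappa=\frac B{B+1},
\]
so that $\Lambda-1<1/\rho<\Lambda$. Define
\[
\varphi(z)=\frac QB\,z(1-\rho z)=\frac{z\big((B+1)(\Lambda-z)-B\big)}B.
\]
For every $W$, the height $t=\rho(V+\kappa u)$ and the maximum $\sum_iw_i$ are related by
\begin{equation}\label{eq:balance}
t-\sum_iw_i=\frac BQ\Big(u-\sum_i\varphi(w_i)\Big).
\end{equation}
The number $\varphi(z)$ is an integer whenever $z\equiv0$ or $1\pmod B$. It is positive for integers $1\le z<\Lambda$, while
\begin{equation}\label{eq:phi}
\varphi(\Lambda)=-\Lambda,\qquad\varphi(\lambda_j)=\lambda_j\big((B+1)B^{j-1}-1\big)\ge20D\Lambda\quad(j\ge1).
\end{equation}

\subsection{The test}

Every integer polynomial is an integer combination of products of binomial coefficients. So we may define integers $c_\sigma$ by the identity
\begin{equation}\label{eq:poly}
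1-U\Big(\sum_{j=0}^{s+1}n_j\varphi(\lambda_j),\,n_1,\dots,n_s\Big)^2=\sum_{\sigma\in\N^{s+2},\,|\sigma|\le d}c_\sigma\prod_{j=0}^{s+1}\binom{n_j}{\sigma_j}.
\end{equation}
Let $A=\max|c_\sigma|$, and set $c_\sigma=0$ for $|\sigma|>d$.

Three parameters remain: a sufficiently small rational $\eps>0$, a sufficiently large integer $C\ge A$, and a sufficiently large $C_0$. They are chosen in this order and depend only on $U$ and $\Lambda$. In Section~\ref{sec:sound}, the constants $\gamma,C_1$ and all constants implicit in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$ depend only on $U$ and $\Lambda$, and not on these three parameters.

For $\sigma\in\N^{s+2}$ with $|\sigma|\le5D$, put $h(\sigma)=\sigma_1+\dots+\sigma_{s+1}$ and define the one-sided \emph{window}
\[
I_\sigma=\ip\sigma+\begin{cases}(-\eps,0),&h(\sigma)\le2D,\\(0,\eps),&h(\sigma)>2D.\end{cases}
\]
The windows are disjoint by Lemma~\ref{lem:arith}(i). The two forbidden sets are
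\[
\cF=\big(-\infty,5D\Lambda+\tfrac12\big]\setminus\bigcup_\sigma I_\sigma,\qquad\cC=\{y:|y|\le3\Lambda,\ \dist(y,2\Z)\ge\eps\}.
\]
Put $Y=(t-W)/2$ and $\psi=\sum_\sigma c_\sigma1_{I_\sigma}-C\,1_\cF$, and let
\begin{equation}\label{eq:test}
\Psi=\E\psi(Y)-\Pr[W\in\cC]-\Pr[W\ge t+2].
\end{equation}

\paragraph{Why is this a test?} We have $\psi=\sum_\sigma(C+c_\sigma)1_{I_\sigma}-C\,1_{(-\infty,5D\Lambda+1/2]}$, with $C+c_\sigma\ge0$. Also, $\cC$ is $[-3\Lambda,3\Lambda]$ with finitely many disjoint open segments removed. So~\eqref{eq:test} is a finite sum of terms of three kinds, which by the symmetry of $W$ are
\begin{align*}
\Pr[y<W<y']&=\Pr[W>y]+\Pr[W>-y']-1,\\
-\Pr[W\ge y]&=\Pr[W>-y]-1,\\
-\Pr[|W|\le y]&=2\Pr[W>y]-1.
\end{align*}
Each threshold has the form $\theta t+\beta$, with $\theta\in\{-1,0,1\}$ and a rational $\beta$ independent of $u$ and $W$.

\subsection{Proof of Proposition~\ref{prop:core}(a)}

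Suppose that $U(u,n_1,\dots,n_s)=0$.

\paragraph{Choosing the multiplicities.} Both factors of $\varphi(\lambda_{s+1})$ in~\eqref{eq:phi} lie strictly between $0$ and the prime $\Lambda$. Hence there are arbitrarily large $n_{s+1}$, and corresponding positive integers $n_0$, with
\[
\sum_{j=0}^{s+1}n_j\varphi(\lambda_j)=u.
\]
For $j\ge1$, both $\lambda_j$ and $\varphi(\lambda_j)$ are even. Since $u$ is even, so is $n_0$. Writing $n'=n_1+\dots+n_{s+1}$, we get $n_0\ge20Dn'-u$ from~\eqref{eq:phi}.

\paragraph{Choosing the weights.} Let $W$ have $n_j$ weights $\lambda_j+\delta$ for each $j\ge1$, one weight $\Lambda$, and $n_0-1$ weights $\Lambda-\delta'$. Put $\mu=(t-\sum_iw_i)/2$. By~\eqref{eq:balance}, $\mu$ vanishes at $\delta=\delta'=0$, and there
\[
\frac{\partial(2\mu)}{\partial\delta}=\sum_{j\ge1}n_j(2\rho\lambda_j-1)\in(0,n'),\qquad\frac{\partial(2\mu)}{\partial\delta'}=-(n_0-1)(2\rho\Lambda-1)<-(n_0-1).
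\]
Take $n_{s+1}$ so large that $(n'+4D+1)/(n_0-1)<1/(10D)$. By the implicit function theorem, for all small $\delta>0$ there is $0<\delta'<\delta/(10D)$ with $\mu=-(2D+\frac12)\delta$.

\paragraph{Evaluating the test.} Let $S$ be the set of indices with sign $-1$, and let $\sigma_j$ count its elements in the $j$th class of weights. Then $Y=\mu+w(S)$. If $|\sigma|\le5D$, then
\[
Y-\ip\sigma=\big(h(\sigma)-2D-\tfrac12\big)\delta-\ell\delta'\qquad\text{for some }0\le\ell\le5D.
\]
Since $\ell\delta'<\delta/2$, this gives $Y\in I_\sigma$ for small $\delta$. If $|\sigma|>5D$, then $Y>5D\Lambda+\frac12$ by Lemma~\ref{lem:arith}(iii). For small $\delta$, the sum $W$ is always within less than $\eps$ of an even integer, and $\max|W|=t-2\mu\le t+1$. So no penalty is incurred, and~\eqref{eq:poly} gives $\Psi=2^{-n_0-n'}>0$. \qed

\section{Proof of Proposition~\ref{prop:core}(b)}\label{sec:sound}

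Fix $u\notin E$ and a sum $W$ with weights at most $\Lambda$ and $V\ge C_0u$. In particular, $V$ is as large as we wish. We must show that
\begin{equation}\label{eq:goal}
\E\big[\psi(Y)-1_\cC(W)\big]\le0.
\end{equation}

\subsection{The weights are close to integers}

Put $M=V/(8\Lambda^2)$. Let $W'$ be any Rademacher sum with weights at most $\Lambda$ and variance at most $V$.

If $\psi(Y)>0$, then $W>t-2d\Lambda-2\ge V/(2\Lambda)+1$. So Hoeffding's inequality gives
\begin{equation}\label{eq:reward}
\E\,\psi\Big(\frac{t-W'-\Delta}2\Big)\le Ae^{-M}\qquad\text{for }|\Delta|\le1.
\end{equation}
Next, let $|\Delta|\le\Lambda$ and $\dist(\Delta,\Z)\ge\eps$. When $|W'|\le2\Lambda$, at least one of $W'\pm\Delta$ lies in $\cC$. So if $x$ is a uniform sign independent of $W'$, Lemma~\ref{lem:ball} gives
\begin{equation}\label{eq:center}
\Pr[W'+x\Delta\in\cC]\ge\frac1{2V}.
\end{equation}

Suppose that such a $\Delta$ is a signed sum of at most $M$ weights of $W$. The corresponding signs agree with this pattern or with its negative with probability at least $2^{1-M}$. Then $\Pr[W\in\cC]\ge2^{-M}/V>Ae^{-M}$, and~\eqref{eq:goal} holds. We may therefore assume:
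\begin{equation}\label{eq:star}
\parbox{0.8\textwidth}{every signed sum of at most $M$ weights that lies in $[-\Lambda,\Lambda]$ is at distance less than $\eps$ from $\Z$.}
\end{equation}
In particular, $w_i=z_i+\delta_i$ with integers $0\le z_i\le\Lambda$ and $|\delta_i|<\eps$. We call $z_i$ the \emph{value} of the index $i$. An index is \emph{small} if its value is $0$, and \emph{large} otherwise.

\paragraph{Stopping time step.} We dispose of the small indices by a stopping time and a prefix flip, two devices used in~\cite{BNR,KK}. Let $Z$ be the sum of the small terms. Reveal these terms one at a time, and stop when the partial sum first reaches $\eps$ in absolute value. Let $\mathcal T$ be the event that this happens.

Condition on $\mathcal T$ and on the revealed signs up to a global flip. Then $W=W'+x\Delta$ with $\eps\le\Delta<2\eps$. By~\eqref{eq:reward} and~\eqref{eq:center}, the event $\mathcal T$ contributes a nonpositive amount to~\eqref{eq:goal}. If $\Pr[\mathcal T]\ge1/2$, then $\Pr[W\in\cC]\ge1/(4V)>Ae^{-M}$, and we are done.

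So assume $\Pr[\mathcal T]<1/2$. The stopped sum is bounded by $2\eps$, and its second moment is at least $(1-\Pr[\mathcal T])\Var Z$. Hence $\Var Z\le8\eps^2$.

\paragraph{Reduction to counting.} Fix the small signs to any outcome outside $\mathcal T$, so that $|Z|<\eps$. Let $N=\Theta(V)$ be the number of large indices. From now on, all sets and sums range over large indices. If $S$ is the set of indices with sign $-1$, then $Y=y(S):=\mu+w(S)$, where by~\eqref{eq:balance}
\begin{equation}\label{eq:mu}
2\mu=t-Z-\sum_iw_i=\frac BQ\Big(u-\sum_i\varphi(w_i)\Big)+O(\eps).
\end{equation}
It remains to prove that
\begin{equation}\label{eq:count}
\sum_S\psi(y(S))\le0.
\end{equation}
Call $S$ \emph{rewarded} if $y(S)\in I_\sigma$ for some $|\sigma|\le d$, and \emph{penalized} if $y(S)\in\cF$. Let $R$ and $P$ be the numbers of such sets. The left side of~\eqref{eq:count} is at most $AR-CP$.

We will often use the following observation. If $y(S)$ is at distance $O(\eps)$ from an integer that is at most $5D\Lambda$ and is not in $\cS$, then $S$ is penalized.

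\subsection{Large rewarded sets are outweighed}

\begin{claim}\label{cl:two}
There is a constant $\gamma>0$ with the following property. If some rewarded set has size less than $\gamma N$, then at least $2\gamma N$ indices have value $\Lambda$, and at least $2\gamma N$ indices have a common value $b<\Lambda$.
\end{claim}

\begin{proof}
For small $\eps$, each $|\varphi(w_i)|$ lies between two positive constants, and $\varphi(w_i)<0$ exactly when $z_i=\Lambda$. So there is a constant $\gamma_0>0$ such that $|\sum_i\varphi(w_i)|\ge\gamma_0N$ unless each sign occurs among at least $\gamma_0N$ terms.

A rewarded set of size less than $\gamma N$ gives $|\mu|\le\gamma\Lambda N+d\Lambda+1$. By~\eqref{eq:mu}, $|\sum_i\varphi(w_i)|=O(\gamma N+u)$. This is less than $\gamma_0N$ if $\gamma$ is small and $C_0$ is large. Taking also $\gamma\le\gamma_0/(2\Lambda)$, we find $b$ by the pigeonhole principle.
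\end{proof}

\begin{lemma}\label{lem:exchange}
The number of rewarded sets of size at least $K$ is at most $C_1P$, for a constant $C_1$.
\end{lemma}

\begin{proof}
We map each such $S$ randomly to a penalized set. Let $y_0\le d\Lambda$ be the element of $\cS$ within $\eps$ of $y(S)$.

\emph{Removal.} Choose a uniformly random sequence $i_1,\dots,i_K$ of distinct elements of $S$. The $K+1$ integers $y_0-z_{i_1}-\dots-z_{i_r}$, for $0\le r\le K$, are distinct. By Lemma~\ref{lem:arith}(iii), at most $K$ elements of $\cS$ are at most $d\Lambda$. So one of these integers is not in $\cS$. Let $y$ be the first such integer, let $r\ge1$ be its position, and put $T=\{i_1,\dots,i_r\}$.

\emph{Addition.} If $|S|\ge\gamma N$, put $T'=\emptyset$ and $j=0$. Otherwise Claim~\ref{cl:two} applies. By Lemma~\ref{lem:expose} there are $r\le j\le4D$ and $z\in\{\Lambda,b\}$ with $y+jz\notin\cS$. At least $\gamma N$ indices outside $S$ have value $z$; let $T'$ be a uniformly random $j$-subset of them.

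In both cases $S'=(S\setminus T)\cup T'$ is penalized. A given pair $(T,T')$ of sizes $r$ and $j$ is chosen with probability $O(|S|^{-r}N^{-j})$.

Now fix $S'$, $r$ and $j$. This determines $|S|$, and $|S'|=O(|S|)$. There are at most $N^r|S'|^j$ possible pairs $(T,T')$, and each determines $S$. Their total probability is therefore $O((N/|S|)^{r-j})$. This is $O(1)$, because either $j\ge r$ or $|S|\ge\gamma N$. Summing over the boundedly many $r$ and $j$, each penalized set has $O(1)$ preimages in expectation.
\end{proof}

Choose $C\ge A(C_1+1)$. There are at most $N^K$ sets of size less than $K$. Hence $AR\le CP$ if $P\ge N^K$, and also if no set of size less than $K$ is rewarded. So we may assume that
\begin{equation}\label{eq:few}
P<N^K,\qquad\text{and some set of size less than $K$ is rewarded.}
\end{equation}
Then Claim~\ref{cl:two} applies, and $\mu=\mu_0+O(\eps)$ for an integer $\mu_0\le d\Lambda$. Since $D=K+1$ and $N$ is large, any $\Omega(N^D)$ penalized sets would contradict~\eqref{eq:few}.

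\subsection{The total rounding error is small}

\begin{claim}\label{cl:legal}
We have $\mu_0\in\cS$, and $\mu_0+z_i\in\cS$ for every $i$. The value $b$ is a legal weight. Every $z_i$ is $0$ or $1$ modulo $B$.
\end{claim}

\begin{proof}
Let $y$ be $\mu_0$ or $\mu_0+z_i$. Suppose that $y+jz\notin\cS$ for some $D\le j\le4D$ and $z\in\{\Lambda,b\}$. Take any $j$ indices of value $z$; in the second case, take them different from $i$ and add $i$. This gives $\Omega(N^D)$ penalized sets, a contradiction. So Lemma~\ref{lem:expose} applies with $r=D$, and yields $y\in\cS$ and the legality of $b$.

It follows that $z_i=\ip v$ with $|v|\le2d+1$. Lemma~\ref{lem:arith}(ii) gives the last assertion.
\end{proof}

Write $\mu_0=\ip{\sigma^*}$ with $|\sigma^*|\le d$, and $b=\lambda_\ell$ with $\ell\ge1$. The next claim is the reason for using one-sided windows.

\begin{claim}\label{cl:positive}
At least $\gamma N$ indices of value $b$ have $\delta_i>0$.
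\end{claim}

\begin{proof}
Otherwise there is a set $J$ of at least $\gamma N$ indices of value $b$ with $\delta_i\le0$. Put $j=2D-h(\sigma^*)$, so that $D\le j\le2D$. The window of $\sigma^*+j\mathbf e_\ell$ lies to the left of the integer $\mu_0+jb$. The window of $\sigma^*+(j+1)\mathbf e_\ell$ lies to the right of $\mu_0+(j+1)b$.

If a $j$-subset $T$ of $J$ is not penalized, then $y(T)<\mu_0+jb$. For any $i\in J\setminus T$ we then have $y(T\cup\{i\})<\mu_0+(j+1)b$, so $T\cup\{i\}$ is penalized. Thus every $(j+1)$-subset of $J$ is penalized or has a penalized $j$-subset. Hence $(N+1)P\ge\binom{|J|}{j+1}$, and $P=\Omega(N^D)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:total}
We have $\sum_i|\delta_i|=O(\eps)$.
\end{lemma}

\begin{proof}
Let $J_+$ be the set of indices of value $b$ with $\delta_i>0$. Let $J_-$ be the set of indices of value $\Lambda$. These have $\delta_i\le0$, because no weight exceeds $\Lambda$. Both sets have size at least $\gamma N$.

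Partition all indices into at most $2\Lambda$ parts, according to their value and to whether $\delta_i>0$. Consider a part of value $z$. We define a \emph{block} for this part as follows.
\begin{itemize}
\item If the part has $\delta_i>0$, take $\Lambda$ of its indices with sign $+$, and $z$ indices of $J_-$ with sign $-$.
\item If the part has $\delta_i\le0$, take $b$ of its indices with sign $-$, and $z$ indices of $J_+$ with sign $+$.
\end{itemize}
In a block the integer values cancel. Its signed sum therefore equals the sum of $|\delta_i|$ over the block, which is less than $2\Lambda\eps$.

Take a family of at most $\min(M,\gamma N)/(2\Lambda)=\Omega(N)$ disjoint blocks, and add up their signed sums one at a time. By~\eqref{eq:star}, no partial sum lies in $[\eps,1-\eps]$. The steps are too short to jump over this segment, so the total is less than $\eps$.

Apart from fewer than $\Lambda$ indices, each part is covered by $O(1)$ such families, since $J_+$ and $J_-$ may be reused in different families. The lemma follows.
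\end{proof}

\subsection{The congruence}

By~\eqref{eq:mu} and Lemma~\ref{lem:total},
\[
2Q\mu_0-B\Big(u-\sum_i\varphi(z_i)\Big)=O(\eps).
\]
By Claim~\ref{cl:legal}, every $\varphi(z_i)$ is an integer. So the left side is an integer, and for small $\eps$ it is zero.

As $B$ is odd and $Q\equiv1\pmod B$, we conclude that $B$ divides $\mu_0$. But $\mu_0\equiv|\sigma^*|\pmod B$ and $|\sigma^*|\le d<B$. Therefore
\[
\mu_0=0\qquad\text{and}\qquad\sum_i\varphi(z_i)=u.
\]
Claim~\ref{cl:legal} now gives $z_i\in\cS$. Since $1\le z_i\le\Lambda$, every value is a legal weight.

Let $n_j$ be the number of indices of value $\lambda_j$, and let $\sigma(S)_j$ be the number of them in $S$. By Lemma~\ref{lem:total}, $y(S)=\ip{\sigma(S)}+O(\eps)$ for every $S$. If $|S|\le d$, then $y(S)\in I_{\sigma(S)}\cup\cF$, and so $\psi(y(S))\le c_{\sigma(S)}$. If $|S|>d$, then $\psi(y(S))\le0$ by Lemma~\ref{lem:arith}(iii). By~\eqref{eq:poly},
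\[
\sum_S\psi(y(S))\le\sum_{|\sigma|\le d}c_\sigma\prod_j\binom{n_j}{\sigma_j}=1-U(u,n_1,\dots,n_s)^2.
\]
As $u\notin E$, the integer $U(u,n_1,\dots,n_s)$ is nonzero. This proves~\eqref{eq:count}, and with it Proposition~\ref{prop:core}(b). \qed

\section{Proof of Theorem~\ref{thm:main}, via Elimination in Reverse}\label{sec:elim}

Fix $k\ge4$ and the data of Proposition~\ref{prop:core}. From every sufficiently large even $u$ we compute a segment $\Pi_u$, in a dimension independent of $u$, such that
\begin{equation}\label{eq:reduction}
T\big(\Pi_u,\tfrac12+2^{-k}\big)\text{ holds}\quad\Longleftrightarrow\quad u\notin E.
\end{equation}
Since $E$ is undecidable, this proves the theorem.

\subsection{The largest weights}

\paragraph{Padding the test.} Append to the list $(\theta_j,\beta_j)$ another $d_+=r_0+8$ pairs with $\theta_j=4$, and $d_-=2r_0+9-2c$ pairs with $\theta_j=-4$. The total number $r=r_0+d_++d_-$ of pairs satisfies
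\begin{equation}\label{eq:pad}
2(1+d_++r_0-c)=r+1.
\end{equation}
The new pairs have $\beta_j=0$, except for eight with $\theta_j=4$. For these, the $\beta_j$ are $\pm\zeta_1,\dots,\pm\zeta_4$, with rationals $\zeta_i$ chosen below.

\paragraph{The weights.} We use $r+k+1$ weights, each an affine function of a small parameter $\alpha$:
\begin{itemize}
\item $g_j=10-(\theta_j+\alpha\beta_j)/2$ for $1\le j\le r$; write $G=\sum_jg_j$;
\item two weights $G-24$;
\item $k-3$ weights $H$;
\item one weight $a'=(k-3)H+\tau+G-20$;
\item one weight $\nu-\tau$.
\end{itemize}
Here $\tau=\tau_0+\tau_1\alpha$, where $\tau_0$ is twice the value of $G$ at $\alpha=0$. Note that this value of $G$ is at least $8r>100$. The constant $H$ is a large integer.

We choose $\nu$ so that at $\alpha=0$ the squares of the weights sum to $\nu^2$. This equation is linear in $\nu$, and its solution is rational and of order $H^2$. Take $H$ so large that, at $\alpha=0$, we have $H\ge G+12$ and the weight $\nu-\tau$ exceeds the sum of all the others by at least $4$.

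\paragraph{Fixing the variance.} The sum of the squares of the weights is $\nu^2+q_1\alpha+q_2\alpha^2$. The coefficient $q_1$ does not depend on the $\zeta_i$. It is a nonconstant affine function of $\tau_1$, since $a'\ne\nu-\tau$ at $\alpha=0$. Choose $\tau_1$ so that $q_1=-1/\rho$.

Then $q_2=q_0+\frac12\sum_i\zeta_i^2$, with $q_0$ a fixed rational. Every nonnegative rational is a sum of four rational squares. So for $\kappa u\ge q_0$ we can compute $\zeta_1,\dots,\zeta_4$ with $q_2=\kappa u$.

\paragraph{The segment.} Add one more weight, $\alpha\Lambda$, and put $m=r+k+2$. Let $\Pi_u$ consist of these $m$ weights, sorted decreasingly and divided by $\nu$, as $\alpha$ ranges over $[0,\alpha_u]$.

The rational $\alpha_u>0$ is taken so small that $\alpha\Lambda$ is the smallest of the weights, that their order is constant on $(0,\alpha_u]$, and that the estimates below hold. All these requirements are explicit, so $\alpha_u$ can be computed from $u$, and $\Pi_u$ is a rational segment.

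No normalized sum corresponds to $\alpha=0$, as weights are positive. For $\alpha>0$, the corresponding normalized sums are those of the form
\[
\nu X=(\nu-\tau)x_1+L+\alpha W.
\]
Here $L$ is the Rademacher sum of the other $r+k$ listed weights, and $W$ is an arbitrary Rademacher sum with largest weight $\Lambda$ and $\alpha^2V=\alpha/\rho-\kappa u\alpha^2$. The last equation says precisely that
\[
t=\rho(V+\kappa u)=1/\alpha.
\]
We take $\alpha_u$ small enough that $V\ge C_0u$ and $e^{-V/(2\Lambda^2)}\le2^{-r-k-1}$, and that $t\ge\Lambda+2$.

\subsection{Computing the probability}

\paragraph{Elimination step.} By symmetry,
\[
\Pr[|X|\le1]=\Pr[L+\alpha W\le\tau]-\Pr[L+\alpha W>2\nu-\tau].
\]
The last term is at most $\Pr[W>3t]$, by the choice of $H$.

Call an outcome of the $r+k$ signs of $L$ \emph{low} if $L<\tau-3$, and \emph{high} if $L>\tau+3$. The conditional probability of $L+\alpha W\le\tau$ is within $\Pr[W>3t]$ of $1$ for a low outcome, and within $\Pr[W>3t]$ of $0$ for a high one.

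The $2^{r+k-1}$ outcomes in which $a'$ has sign $-$ are low. Those in which $a'$ and some weight $H$ have sign $+$ are high. In the remaining outcomes, $a'$ has sign $+$ and every $H$ has sign $-$. Let $\Gamma$ be the signed sum of the $g_j$, and recall that $8\le g_j\le12$ at $\alpha=0$. We distinguish cases by the signs of the two weights $G-24$.
\begin{itemize}
\item \emph{Both are $+$.} Then $L-\tau=\Gamma+3G-68$, and the outcome is high.
\item \emph{Both are $-$.} Then $L-\tau=\Gamma-G+28$. The $r+1$ outcomes in which at most one $g_j$ has sign $-$ are high. The other $2^r-r-1$ are low.
\item \emph{They differ (two possibilities).} Then $L-\tau=\Gamma+G-20$. The outcome is low if every $g_j$ has sign $-$, and high if at least two have sign $+$. If only $g_j$ has sign $+$, then $L-\tau=-(\theta_j+\alpha\beta_j)$. Among the padding indices $j$, this gives $d_+$ low outcomes and $d_-$ high ones. For $j\le r_0$, the conditional probability is $1-\Pr[W>\theta_jt+\beta_j]$.
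\end{itemize}
Count $1$ for each low outcome and $0$ for each high one. By~\eqref{eq:pad}, the total over all outcomes is
\[
2^{r+k-1}+(2^r-r-1)+2(1+d_++r_0-c-\Psi)=2^{r+k-1}+2^r-2\Psi.
\]
Consequently,
\begin{equation}\label{eq:final}
\Big|\Pr[|X|\le1]-\Big(\frac12+2^{-k}-2^{1-r-k}\Psi\Big)\Big|\le2\Pr[W>3t].
\end{equation}

\paragraph{The case $u\in E$.} Take $W$ from Proposition~\ref{prop:core}(a), with $V$ so large that $\alpha=1/t\le\alpha_u$. The right side of~\eqref{eq:final} vanishes and $\Psi>0$. So $\Pr[|X|\le1]<\frac12+2^{-k}$.

\paragraph{The case $u\notin E$.} Stop the partial sums of $W$ when they first reach $t+2$. At that time they are at most $t+2+\Lambda\le2t$. Since $t\ge V/\Lambda$, the inequalities of L\'evy and Hoeffding give
\[
\Pr[W>3t]\le2\Pr[W\ge t+2]\,e^{-t^2/(2V)}\le2^{-r-k}\Pr[W\ge t+2].
\]
By Proposition~\ref{prop:core}(b), the right side of~\eqref{eq:final} is then at most $-2^{1-r-k}\Psi$. So $\Pr[|X|\le1]\ge\frac12+2^{-k}$. This proves~\eqref{eq:reduction} and Theorem~\ref{thm:main}. \qed

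\begin{proof}[Proof of Corollary~\ref{cor}]
For fixed $n$, the existence of a counterexample of length $n$ is a first-order statement over the reals, and is decidable~\cite{Tar}. A computable bound on $n$ would therefore contradict Theorem~\ref{thm:main}, which proves~(a).

For~(b), a false instance has a counterexample with algebraic weights, which can be found by search and verified in ZFC. So if ZFC is consistent, it proves no false instance. If it proved every true one, then searching in parallel for a proof and for a counterexample would decide the problem.
\end{proof}

\section{Open Problems}\label{sec:open}

\paragraph{Removing the side conditions.} Our segments approach the hyperplane $a_m=0$, and so they force the remaining weights to be small. This is needed in Claim~\ref{cl:two} and in the congruence: a single uncontrolled large weight could restore the balance equation~\eqref{eq:balance}. The original problem of~\cite{KK} therefore remains open.

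\begin{problem}
Is the supremum defining $F(x)$ attained for every $x$? Is the inequality $F(x)\le p$ decidable for rational $x$ and $p$?
\end{problem}

\paragraph{Few weights.} The dimension $m$ in our proof is enormous, whereas the main regions in~\cite{KK} involve at most three weights.

\begin{problem}
What is the least $m$ for which $T(\Pi,p)$ is undecidable for $\Pi\subset\R^m$? In particular, is it decidable when only $a_1$ is constrained?
\end{problem}

\end{document}
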